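\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cg}{{\mathcal G}}

\begin{document}

\title[Continuum trees and their fragments]{Continuum trees are determined by the masses of their fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut a measured real tree at the points of a Poisson measure and keep only the ranked masses of the pieces. We prove that if the branch points are dense on every arc, then the law of these masses at one single time determines the tree among all measured real trees. This covers every continuum tree whose mass measure has full support, and it is the continuum counterpart of Stanley's tree isomorphism conjecture. We deduce that convergence of the fragments at one time is equivalent to Gromov--Prokhorov convergence towards such a tree, so that the chromatic symmetric function determines these scaling limits. Using the asymptotics for the small fragments, we also recover a L\'evy tree from its fragmentation at nodes.
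\end{abstract}

\maketitle

\section{Introduction}

Many fragmentation processes are built by cutting a tree that carries a mass. The state of the process is the list of the masses of the pieces. When the total mass is one, this list belongs to
\[
\cs^\downarrow=\Big\{s=(s_1,s_2,\ldots);\ s_1\ge s_2\ge\cdots\ge0,\ \sum_i s_i\le 1\Big\},
\]
which is compact for the product topology. Aldous and Pitman \cite{AP} cut the Brownian tree along its skeleton, Miermont \cite{Mi} cut the stable tree at its nodes, and Abraham and Delmas \cite{AD2} extended the latter construction to L\'evy trees. The list of masses does not say where the cuts are, nor which pieces are neighbours. Some of the geometry survives nevertheless. Abraham and Delmas \cite{AD1} proved that the number of small fragments reveals the total size $R(\theta)$ of the nodes removed up to time $\theta$. It is natural to ask how much of the tree can be read in its fragments.

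For finite trees this is a well known problem. The chromatic symmetric function of a tree $t$ with edge set $E$ is
\begin{equation}\label{eq:csf}
X_t=\sum_{A\subset E}(-1)^{|A|}\,p_{\mathrm{sizes}(A)},
\end{equation}
where $\mathrm{sizes}(A)$ is the partition formed by the sizes of the components of the spanning forest with edge set $A$, and the $p$'s are the power sums \cite[Theorem 2.5]{St}. The number of parts of $\mathrm{sizes}(A)$ determines $|A|$. Knowing $X_t$ is therefore the same as knowing the law of the ranked cluster sizes for bond percolation on $t$, at any one parameter in $(0,1)$. Stanley \cite{St} asked whether $X_t$ determines $t$. The answer is positive for spiders \cite{MMW}, for caterpillars \cite{LS} and for trees with at most 29 vertices \cite{HJ}. The general case is open, see \cite{OT}.

In this paper we solve the corresponding problem for continuum trees. A \emph{measured tree} is a triple $T=(T,d,\mu)$, where $(T,d)$ is a complete separable real tree and $\mu$ is a Borel probability measure whose support spans $T$. By this we mean that the union of the arcs $[x,y]$ with endpoints in the support is dense. Two measured trees are \emph{isomorphic} if there is a measure preserving isometry from one onto the other. Let $\lambda$ be the length measure of $T$. For $\theta>0$, we remove the atoms of a Poisson measure with intensity $\theta\lambda$, and we denote by
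\[
\Lambda^T(\theta)=(\Lambda_1,\Lambda_2,\ldots)\in\cs^\downarrow
\]
the ranked masses of the remaining connected components. The tree is fixed, and only the cuts are random.

We say that $T$ is \emph{densely branching} if every arc with more than one point contains a branch point. This holds as soon as $\mu$ has full support and gives no mass to the skeleton, because an open arc without branch points is an open subset of $T$. In particular it holds for the Brownian tree and for all compact L\'evy trees \cite{DLG2}. Our main result is the following.

\begin{theo}\label{theo:main}
Let $\theta>0$. Let $T$ be a densely branching measured tree and let $T'$ be any measured tree. If $\Lambda^T(\theta)$ and $\Lambda^{T'}(\theta)$ have the same law, then $T$ and $T'$ are isomorphic.
\end{theo}

No genericity, compactness or moment assumption is made. For instance, the theorem applies to deterministic self-similar trees, in which many different subtrees have the same mass. The reconstruction is also stable.

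\begin{theo}\label{theo:cv}
Let $\theta>0$, let $T$ be a densely branching measured tree and let $(T_n)$ be any sequence of measured trees. Then $T_n$ converges to $T$ for the Gromov--Prokhorov topology if and only if $\Lambda^{T_n}(\theta)$ converges in law to $\Lambda^T(\theta)$.
\end{theo}

That convergence of trees implies convergence of fragments is a familiar principle, see \cite{AP,BH}. The new part is the converse. For a finite tree $t$ and $u>0$, let $t/u$ be the measured tree obtained by giving length $1/u$ to each edge and putting the uniform measure on the vertices.

\begin{cor}\label{cor:csf}
Let $t_n$ and $t'_n$ be finite trees with $X_{t_n}=X_{t'_n}$, and let $u_n>0$. If $t_n/u_n$ converges for the Gromov--Prokhorov topology to a densely branching tree $T$, then so does $t'_n/u_n$.
\end{cor}

We now turn to the fragmentation at nodes. Consider a branching mechanism
\begin{equation}\label{eq:psi}
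\psi(u)=\alpha_0u+\int_{(0,\infty)}\big(e^{-ur}-1+ur\big)\,\pi(dr),
\qquad\text{with}\quad \int_1^\infty\frac{du}{\psi(u)}<\infty,
\end{equation}
where $\alpha_0\ge0$ and $\int(r\wedge r^2)\,\pi(dr)<\infty$. Let $\N$ be the excursion measure above its infimum of the L\'evy process with Laplace exponent $\psi$. An excursion of duration $\sigma$ codes a compact real tree with a mass measure of total mass $\sigma$. Each branch point $v$ corresponds to a jump of the excursion, of size $\Delta_v$. At time $\theta$, the branch points are removed independently with probabilities $1-e^{-\theta\Delta_v}$. Let $Q$ be the conditional law, given the excursion, of the ranked masses of the remaining components.

\begin{theo}\label{theo:nodes}
Let $\theta>0$ and let $\psi$ satisfy \eqref{eq:psi}. There is a set $G$ of excursions, with $\N(G^c)=0$, such that any two excursions of $G$ with the same law $Q$ code isomorphic measured trees.
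\end{theo}

\begin{rem}
The branching hypothesis cannot simply be dropped from Theorem \ref{theo:main}. An identity of Billera, Thomas and van Willigenburg \cite{BTW} gives a counterexample with four massless edges, which we recall in Section \ref{sec:appendix}. We do not treat trees with an arc that carries mass but has no branch point. Nor do we prove Stanley's conjecture for finite trees: Corollary \ref{cor:csf} only says that counterexamples cannot differ at the scale of a densely branching limit.
\end{rem}

\begin{rem}
The reconstruction results we know of for this cutting procedure use much richer data. Broutin and Wang \cite{BW} recover the Brownian tree in distribution from the whole genealogy of the fragments. Addario-Berry, Dieuleveut and Goldschmidt \cite{ADG} recover it almost surely from this genealogy enriched with routing information. A finite rooted tree is determined by its fragments when the fragment of the root is distinguished \cite{AMZ2}, whereas no bounded number of cuts is enough for unrooted finite trees \cite{AMZ1}. Here there is no root, no genealogy and only one time. On the other hand, we use the exact law of the masses rather than one sample, as Evans and Lanoue \cite{EL} do in a related inverse problem for finite trees.
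\end{rem}

The proof of Theorem \ref{theo:main} rests on two observations. First, although there are infinitely many cuts, an exponential tilt isolates the masses produced by exactly $k$ of them. Second, the resulting measure is a sum over the possible adjacency graphs of the $k+1$ pieces. Each term is a finite sum of products of measures carried by Cantor sets, in coordinates which depend on the graph. Terms of this kind cannot cancel each other (Proposition \ref{prop:indep}), so the adjacencies can be recovered.

Section \ref{sec:not} introduces the core of a measured tree and the measures associated with finitely many cuts. Theorems \ref{theo:main} and \ref{theo:cv} and Corollary \ref{cor:csf} are proved in Section \ref{sec:proofs}. Section \ref{sec:nodes} deals with the fragmentation at nodes, and Section \ref{sec:appendix} contains the counterexample.

\section{Notations}\label{sec:not}

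Throughout this section, $T$ is an arbitrary measured tree. We refer to \cite{Ev} for general facts on real trees. Since the support of $\mu$ spans $T$, every component of $T\setminus\{x\}$ has positive mass, for every $x\in T$. Branch points and atoms are countable. So for $\lambda$-a.e.\ $x$, we have $\mu(\{x\})=0$ and $T\setminus\{x\}$ has exactly two components, which we call the \emph{sides} of $x$.

\subsection{The core of a measured tree}\label{sec:core}

We fix a centroid $c$, that is, a point such that every component of $T\setminus\{c\}$ has mass at most $1/2$. (For any choice of a root, the points with more than half of the mass above them form a bounded chain, and its supremum is a centroid.) For $x\ne c$ we set $T_x=\{y;\ x\in[c,y]\}$, so that $\mu(T_x)\le1/2$. For $\eta\in(0,1/2]$, the \emph{core} is
\[
K=K_\eta=\{c\}\cup\{x\neq c;\ \mu(T_x)\ge\eta\}.
\]

If $x\in K$ then $[c,x]\subset K$. The set $K$ is bounded. It contains the limit $x$ of any sequence $(x_n)$ of its points which increases for the order rooted at $c$, because $T_x=\bigcap_nT_{x_n}$. It has at most $1/\eta$ pairwise incomparable points. Hence $K$ is a finite union of arcs, and $\lambda(K)<\infty$. Every component of $T\setminus K$ is an increasing union of sets $T_x$ with $x\notin K$, so it has mass at most $\eta$.

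We call \emph{vertices} of $K$ its leaves and its branch points, and \emph{edges} the open arcs left when the vertices are removed. Let $\mathrm{pr}$ be the projection from $T$ onto $K$, and let $\mu_K$ be the image of $\mu$ by $\mathrm{pr}$.

Consider a set of cuts, only finitely many of which lie in $K$. Say that $y$ is \emph{lost} if there is a cut on $[y,\mathrm{pr}(y)]\setminus K$. Let $W=W_\eta$ be the mass of the lost points, and let $\mu^\circ$ be the image by $\mathrm{pr}$ of the restriction of $\mu$ to the other points. Both depend only on the cuts outside $K$, and
\begin{equation}\label{eq:mucirc}
\mu^\circ\le\mu_K,\qquad \mu_K(K)-\mu^\circ(K)=W.
\end{equation}
The following description will be used several times.
\begin{itemize}
\item[(D)] The fragments which meet $K$ correspond to the components $C$ of $K$ minus the cuts, and their masses are $\mu^\circ(C)$. All the other fragments have mass at most $\eta$.
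\end{itemize}

\begin{lem}\label{lem:W}
For Poisson cuts with intensity $\theta\lambda$, we have $\lim_{\eta\to0}\E[W_\eta]=0$ and $\sum_i\Lambda_i=1$ a.s. Moreover $\P(W_\eta<\varepsilon)>0$ for all $\eta\in(0,1/2]$ and $\varepsilon>0$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:EW}
\E[W_\eta]=\int\big(1-e^{-\theta d(y,K_\eta)}\big)\,\mu(dy).
\end{equation}
If $y$ is in the support of $\mu$ and $x$ is an interior point of $[c,y]$, then $T_x$ is a neighbourhood of $y$, so $\mu(T_x)>0$. Thus $d(y,K_\eta)\to0$, and $\E[W_\eta]\to0$. Almost surely no cut is an atom of $\mu_K$, so (D) gives $\sum_i\Lambda_i\ge1-W_\eta$. This proves the second claim.

Finally, choose $\eta'<\eta$ with $\P(W_{\eta'}<\varepsilon)>0$. With positive probability, and independently of $W_{\eta'}$, there is no cut in $K_{\eta'}\setminus K_\eta$. In that case $W_\eta=W_{\eta'}$.
\end{proof}

\subsection{Cutting at finitely many points}

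For $k\ge1$, let $\T_k$ be the set of trees with vertex set $\{0,\ldots,k\}$, each identified with its set of edges. We set
\[
H_k=\Big\{s\in\R^{k+1};\ \sum_{i=0}^ks_i=1\Big\}
\quad\text{and}\quad
O_\eta=\{s\in H_k;\ s_i>\eta\text{ for all }i\}.
\]
For $\tau\in\T_k$ and $e\in\tau$, let $S_e$ be the vertex set of the component of $\tau\setminus\{e\}$ which does not contain $0$, and put
\[
a^\tau_e(s)=\sum_{i\in S_e}s_i .
\]
The functions $(a^\tau_e,\ e\in\tau)$ are affine coordinates on $H_k$. We call them the \emph{$\tau$-coordinates}.

For $\lambda^{\otimes k}$-a.e.\ $x=(x_1,\ldots,x_k)$, the set $T\setminus\{x_1,\ldots,x_k\}$ has $k+1$ components. Two of them are adjacent if they have a common boundary point. Each numbering $(C_0,\ldots,C_k)$ of the components therefore has an adjacency graph in $\T_k$. We define measures on the open simplex $O_0$ by
\begin{equation}\label{eq:nu}
\nu_\tau(F)=\frac1{k!}\int\lambda^{\otimes k}(dx)\sum_{(C_0,\ldots,C_k)}F\big(\mu(C_0),\ldots,\mu(C_k)\big),
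\qquad
\rho_k=\sum_{\tau\in\T_k}\nu_\tau ,
\end{equation}
where the sum in the integral runs over the numberings with adjacency graph $\tau$.

If $F$ vanishes outside $O_\eta$, only the points $x\in K_\eta^k$ contribute. One can then replace the components of $T\setminus\{x_1,\ldots,x_k\}$ by those of $K\setminus\{x_1,\ldots,x_k\}$, and $\mu$ by $\mu_K$. In particular $\rho_k(O_\eta)<\infty$.

Let $m$ be the first marginal of $\rho_1$. This measure on $(0,1)$ is obtained by integrating against $\lambda(dx)$ the Dirac masses at $\mu(B)$, for the two sides $B$ of $x$.

An \emph{oriented edge} $I$ of $K$ is an edge together with one of its two directions. The direction selects a side $B$ for almost every point $x$ of the edge. Let $m_I$ be the image of the length measure of the edge by $x\mapsto\mu(B)$. It is a finite measure and $m_I\le m$. On $(\eta,1-\eta)$ we have $m=\sum_Im_I$.

\begin{lem}\label{lem:m}
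\begin{itemize}
\item[(i)] If $T$ is densely branching, then $m$ has no atom and its support is nowhere dense.
\item[(ii)] If $m$ has no atom, then for $\lambda^{\otimes k}$-a.e.\ $x$ all the components of $T\setminus\{x_1,\ldots,x_k\}$ have positive mass.
\end{itemize}
\end{lem}

\begin{proof}
(i) Along an oriented edge $I$, the function $x\mapsto\mu(B)$ is monotone and jumps at each branch point of $T$. So it is strictly monotone, and between any two of its values there is an open interval which it omits. Hence $m_I$ has no atom and has a nowhere dense support. For each $\eta$ there are finitely many oriented edges, and the claim follows.

(ii) A component with only one boundary point is a side of this point, so it has positive mass. Suppose that a component with two boundary points $x_i,x_j$ has mass zero. As $x$ runs over the arc $[x_i,x_j]$, the masses of the sides of $x$ take finitely many values. Then $m$ has an atom.
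\end{proof}

\begin{lem}\label{lem:product}
Let $\tau\in\T_k$ and $\eta\in(0,1/2]$. On $O_\eta$, and in the $\tau$-coordinates, $\nu_\tau$ coincides with a finite sum of product measures $\bigotimes_{e\in\tau}m_{I_e}$, where the $I_e$ are oriented edges of $K_\eta$.
\end{lem}

\begin{proof}
Take a numbering with adjacency graph $\tau$, and let $s$ be its vector of masses. For $e=\{i,j\}\in\tau$, let $x_e$ be the common boundary point of $C_i$ and $C_j$, and let $B_e$ be the side of $x_e$ which does not contain $C_0$. Then $\mu(B_e)=a^\tau_e(s)$, and
\begin{equation}\label{eq:compat}
B_e\subset B_f\ \text{ if }S_e\subset S_f,
\qquad
B_e\cap B_f=\emptyset\ \text{ if }S_e\cap S_f=\emptyset .
\end{equation}
Conversely, a family $(x_e,B_e)_{e\in\tau}$ of distinct points with chosen sides which satisfies \eqref{eq:compat} comes from a unique such numbering: $C_0$ is the complement of the closures of all the $B_e$, and the other components are obtained from each $B_e$ by removing the closures of the smaller $B_f$. Thus $\nu_\tau$ is obtained by integrating each $x_e$ against $\lambda$, summing over the sides $B_e$, imposing \eqref{eq:compat}, and recording $(\mu(B_e))_{e\in\tau}$.

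Suppose that these masses are the $\tau$-coordinates of a point $s\in O_\eta$. Then, up to a null set, each $(x_e,B_e)$ lies on an oriented edge $I_e$ of $K_\eta$. It is enough to check that the validity of \eqref{eq:compat} depends only on the family $(I_e)$. Let $e\ne f$.
\begin{itemize}
\item If $I_e$ and $I_f$ are carried by different edges, then whether $B_e\subset B_f$, and whether $B_e\cap B_f=\emptyset$, does not depend on the positions of $x_e$ and $x_f$.
\item If $I_e=I_f$, then $B_e$ and $B_f$ are nested and never disjoint. When $S_e\subset S_f$ we have $a_e^\tau(s)<a_f^\tau(s)$, which forces $B_e\subset B_f$.
\item If $I_e$ and $I_f$ are the two orientations of one edge, then $B_e$ and $B_f$ are never nested. They are either disjoint or cover $T$. When $S_e\cap S_f=\emptyset$ we have $a_e^\tau(s)+a_f^\tau(s)\le1-s_0<1$, which forces them to be disjoint.\qedhere
\end{itemize}
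\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Products of thin measures}

A finite signed measure on $\R$ is called \emph{thin} if it has no atom and its support is nowhere dense. Thin measures form a vector space. The next Proposition is the key to the paper.

\begin{prop}\label{prop:indep}
Let $O$ be an open subset of $H_k$. For each $\tau\in\T_k$, let $D_\tau$ be a finite linear combination of measures on $H_k$ which, in the $\tau$-coordinates, are products of thin measures. If $\sum_\tau D_\tau$ vanishes on $O$, then every $D_\tau$ vanishes on $O$.
\end{prop}

\begin{proof}
Let $Z$ be the set of points of $O$ which lie in the support of some $D_\tau$. We assume that $Z\neq\emptyset$ and look for a contradiction.

In a \textbf{first step}, we find an open set in which $Z$ is a product in two different systems of coordinates. Let $\cg_a$ be the vector space of germs at $a\in\R$ of finite signed measures. Measures with linearly independent germs at $a$ are linearly independent on every neighbourhood of $a$, and products of linearly independent families are linearly independent. So for $q\in O$, the algebraic tensor product $\bigotimes_{e\in\tau}\cg_{a^\tau_e(q)}$ embeds in the space of germs at $q$ of measures on $H_k$. The germ of $D_\tau$ at $q$ is a tensor $D_\tau(q)$ in this product.

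Let $V_{\tau,e}(q)\subset\cg_{a_e^\tau(q)}$ be the span of the contractions of $D_\tau(q)$ against linear forms on the other factors. This is a finite dimensional space of germs of thin measures, and $D_\tau(q)\in\bigotimes_eV_{\tau,e}(q)$. We set
\[
r(q)=\sum_{\tau\in\T_k}\sum_{e\in\tau}\dim V_{\tau,e}(q),
\]
and we choose a point $p\in Z$ at which $r$ attains its minimum over $Z$. We say that $\tau$ is \emph{active} if $D_\tau(p)\ne0$. Since $\sum_\tau D_\tau=0$ on $O$, at least two trees are active.

For $\tau$ active and $e\in\tau$, choose a space $E_{\tau,e}$ of thin measures which is mapped bijectively onto $V_{\tau,e}(p)$ by taking germs. There is an open neighbourhood $O'\subset O$ of $p$ on which the inactive $D_\tau$ vanish, and on which each active $D_\tau$ coincides with a nonzero element $\tilde D_\tau$ of $\bigotimes_eE_{\tau,e}$. Let $A_{\tau,e}$ be the set of $a\in\R$ for which the germ map $E_{\tau,e}\to\cg_a$ is injective. Its complement is open, and it is contained in the support of any nonzero element of $E_{\tau,e}$. So $A_{\tau,e}$ is closed and nowhere dense.

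We claim that for every active $\tau$,
\begin{equation}\label{eq:box}
Z\cap O'=\big\{q\in O';\ a_e^\tau(q)\in A_{\tau,e}\text{ for all }e\in\tau\big\}.
\end{equation}
Indeed, for $q\in O'$, the tensor $D_\tau(q)$ is the image of $\tilde D_\tau$ by the tensor product of the germ maps $E_{\tau,e}\to\cg_{a_e^\tau(q)}$. If all these maps are injective, then $D_\tau(q)\ne0$ and $q\in Z$. In any case, $\dim V_{\tau,e}(q)$ is at most the rank of the corresponding germ map, which is at most $\dim V_{\tau,e}(p)$. This bound holds for all active trees, and the inactive ones contribute nothing to $r(q)$. So if one of the maps is not injective, then $r(q)<r(p)$, and $q\notin Z$ by the choice of $p$. This proves \eqref{eq:box}.

Moreover, $a_e^\tau(p)$ is not an isolated point of $A_{\tau,e}$. Otherwise, by \eqref{eq:box}, $D_\tau$ would be carried near $p$ by the hyperplane $\{a_e^\tau=a_e^\tau(p)\}$. This hyperplane has no mass because thin measures have no atom, and this would contradict $D_\tau(p)\neq0$.

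In a \textbf{second step}, we fix two distinct active trees $\tau,\tau'$ and select an edge in each. Every edge $e\in\tau$ splits $\{0,\ldots,k\}$ into two parts, $S_e$ and its complement. Among all the parts defined by the edges of $\tau\setminus\tau'$, choose one, say $L$, which is minimal for inclusion. Let $e\in\tau\setminus\tau'$ be the corresponding edge. By minimality, all the edges of $\tau$ inside $L$ belong to $\tau'$. Hence $L$ is connected in $\tau'$.

Consider the path in $\tau'$ between the endpoints of $e$. It has at least two edges, since $e\notin\tau'$. It starts in $L$ and ends outside $L$. As $L$ is connected in $\tau'$, exactly one of its edges joins $L$ to its complement. Let $e'\in\tau'$ be another edge of this path.

Let $b\in\R^{k+1}$ be the vector with entry $1$ at the endpoint of $e$ which lies in $S_e$, entry $-1$ at the other endpoint, and $0$ elsewhere. Adding $tb$ to a point of $H_k$ increases $a_e^\tau$ by $t$ and leaves the other $\tau$-coordinates unchanged. Define $b'$ in the same way from $e'$ and $\tau'$. The endpoints of $e'$ are both in $L$ or both outside $L$, whereas $e'$ separates the endpoints of $e$ in $\tau'$. Therefore there is a sign $\kappa\in\{-1,1\}$ such that, for all $q\in H_k$ and $t\in\R$,
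\begin{equation}\label{eq:shear}
a_e^\tau(q+tb')=a_e^\tau(q)
\qquad\text{and}\qquad
a_{e'}^{\tau'}(q+tb)=a_{e'}^{\tau'}(q)+\kappa t .
\end{equation}

In a \textbf{third step}, we show that $A_{\tau',e'}$ contains an interval. The sets
\[
A=A_{\tau,e}-a_e^\tau(p)\qquad\text{and}\qquad A'=A_{\tau',e'}-a_{e'}^{\tau'}(p)
\]
both contain $0$. Choose $h>0$ such that $p+tb'+\delta b\in O'$ whenever $|t|\le h$ and $|\delta|\le h$. Let $\delta\in A$ with $0<|\delta|\le h$, and let $t\in A'$ with $|t|\le h$.

By \eqref{eq:box} for $\tau'$, the point $q=p+tb'$ is in $Z$. By \eqref{eq:shear}, we have $a_e^\tau(q)=a_e^\tau(p)$. So \eqref{eq:box} for $\tau$ shows that $q+\delta b\in Z$. Using \eqref{eq:box} for $\tau'$ once more, together with \eqref{eq:shear}, we get $t+\kappa\delta\in A'$.

Starting from $t=0$, we deduce by induction that $j\kappa\delta\in A'$ for all integers $0\le j\le h/|\delta|$. Since $0$ is not isolated in $A$, we can let $\delta$ tend to $0$ with a constant sign. The closed set $A'$ then contains $[0,h]$ or $[-h,0]$. This is impossible, as $A'$ is nowhere dense.
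\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proofmain}

We recover in turn the measures $\rho_k$, the measures $\nu_\tau$, and the tree. Objects attached to $T'$ carry a prime.

In a \textbf{first step}, we show that $\rho_k=\rho_k'$ for all $k\ge1$. We begin with a computation which is valid for any measured tree. Let $k\ge0$, and let $F\geq 0$ be continuous with compact support in $(0,1]^{k+1}$. For $M>0$ we set
\[
J_k(F,M)=\E\Big[\sum_{i_0,\ldots,i_k\text{ distinct}}F(\Lambda_{i_0},\ldots,\Lambda_{i_k})\,
e^{-M(1-\Lambda_{i_0}-\cdots-\Lambda_{i_k})}\Big].
\]
This quantity depends only on the law of $\Lambda(\theta)$. Choose $\eta\le1/2$ such that $F$ vanishes when one of its arguments is at most $\eta$, and let $K=K_\eta$. By (D) and \eqref{eq:mucirc},
\[
J_k(F,M)=\E\Big[e^{-MW}\sum_{(C_0,\ldots,C_k)}F\big(\mu^\circ(C_0),\ldots,\mu^\circ(C_k)\big)\,
e^{-M\mu^\circ(K\setminus\bigcup_iC_i)}\Big].
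\]
Here the sum runs over the $(k+1)$-tuples of distinct components of $K$ minus the cuts. It is bounded by $\|F\|_\infty\eta^{-k-1}$.

Let $\P_M$ be the probability measure with density proportional to $e^{-MW}$. Under $\P_M$, the cuts in $K$ are still Poisson and independent of $\mu^\circ$. By Lemma \ref{lem:W}, for every $\varepsilon>0$,
\[
\P_M(W>2\varepsilon)\le \frac{e^{-M\varepsilon}}{\P(W<\varepsilon)}\longrightarrow0\qquad\text{as }M\to\infty .
\]
So $\mu^\circ$ tends to $\mu_K$ in total variation, in $\P_M$-probability. Fix the cuts in $K$ and a tuple $(C_0,\ldots,C_k)$. If $\mu_K(K\setminus\bigcup_iC_i)>0$, the corresponding term of the sum tends to $0$ in probability. Otherwise its last factor equals $1$, and the term tends to $F(\mu_K(C_0),\ldots,\mu_K(C_k))$. By dominated convergence, $J_k(F,M)/\E[e^{-MW}]$ converges to
\begin{equation}\label{eq:limJ}
e^{-\theta\lambda(K)}\sum_{j\ge k}\frac{\theta^j}{j!}\int_{K^j}\lambda^{\otimes j}(dx)
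\sum_{(C_0,\ldots,C_k)}F\big(\mu_K(C_0),\ldots,\mu_K(C_k)\big)\,\ind_{\{\sum_i\mu_K(C_i)=1\}},
\end{equation}
where the $C_i$ are distinct components of $K\setminus\{x_1,\ldots,x_j\}$.

Fix a continuous function $F_0\ge0$ which vanishes on $(0,1/2]$ and satisfies $F_0(1)=1$. A cut in $K$ leaves positive mass on both of its sides. So for $k=0$ and $F=F_0$, only $j=0$ contributes to \eqref{eq:limJ}, and the limit is $e^{-\theta\lambda(K)}$. Consequently, for $k\ge1$, the limit
\[
\Phi_k(F)=\lim_{M\to\infty}\frac{J_k(F,M)}{J_0(F_0,M)}
\]
exists and depends only on the law of $\Lambda(\theta)$. Keeping only the term $j=k$ of \eqref{eq:limJ}, we get
\begin{equation}\label{eq:Phi}
\Phi_k(F)\ge\theta^k\rho_k(F).
\end{equation}
If $m$ has no atom, the terms $j>k$ vanish by Lemma \ref{lem:m}(ii), and \eqref{eq:Phi} is an equality.

We return to $T$ and $T'$. By Lemma \ref{lem:m}(i), $m$ has no atom. Therefore
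\[
\theta\rho_1'(F)\le\Phi_1'(F)=\Phi_1(F)=\theta\rho_1(F).
\]
This gives $m'\le m$, so $m'$ has no atom either. Hence \eqref{eq:Phi} is an equality for both trees, and $\rho_k=\rho'_k$ for all $k\ge1$.

In a \textbf{second step}, we show that $\nu_\tau=\nu'_\tau$ for every $\tau\in\T_k$. We have $m'=m$, and by Lemma \ref{lem:m}(i) this measure has no atom and a nowhere dense support. Fix $\eta\in(0,1/2]$. The measures $m_I$ and $m'_I$ are dominated by $m$, so they are thin. By Lemma \ref{lem:product}, $\nu_\tau-\nu_\tau'$ coincides on $O_\eta$ with a measure $D_\tau$ of the kind considered in Proposition \ref{prop:indep}. On $O_\eta$ we have $\sum_\tau D_\tau=\rho_k-\rho'_k=0$. Thus $\nu_\tau=\nu'_\tau$ on $O_\eta$, and we let $\eta$ tend to $0$.

In a \textbf{third step}, we recover the distances. Let $U_1,U_2,\ldots$ be independent points of $T$ with law $\mu$. Let $d_\eta(y,z)$ be the length of the set of points of $[y,z]$ whose two sides have mass greater than $\eta$. This quantity is at most $\lambda(K_\eta)$, and it increases to $d(y,z)$ as $\eta$ decreases to $0$.

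Fix pairs of indices $(i_1,j_1),\ldots,(i_k,j_k)$, with repetitions allowed. For $s\in O_0$, let $\xi_1,\xi_2,\ldots$ be independent under $P_s$, with law $s$ on $\{0,\ldots,k\}$. For $\tau\in\T_k$ we set
\[
G_\tau(s)=\prod_{e\in\tau}\ind_{\{\eta<a_e^\tau(s)<1-\eta\}}
\sum_{(e_1,\ldots,e_k)}P_s\big(e_l\text{ separates }\xi_{i_l}\text{ from }\xi_{j_l}\text{ in }\tau,\ 1\le l\le k\big),
\]
where the sum runs over the $k!$ orderings of the edges of $\tau$. Write each distance as an integral against $\lambda$. Given the $k$ integration points, the numbers of the components containing $U_1,U_2,\ldots$ are distributed as $\xi_1,\xi_2,\ldots$, with $s$ the vector of masses. By Lemma \ref{lem:m}(ii), this vector is almost always in $O_0$. Fubini's theorem then gives
\[
\E\Big[\prod_{l=1}^kd_\eta(U_{i_l},U_{j_l})\Big]=\frac1{(k+1)!}\sum_{\tau\in\T_k}\nu_\tau(G_\tau).
\]
The same formula holds for $T'$, with the same functions $G_\tau$.

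So the bounded arrays $(d_\eta(U_i,U_j))_{i,j}$ and $(d'_\eta(U'_i,U'_j))_{i,j}$ have the same mixed moments, hence the same law. Letting $\eta$ tend to $0$, we see that $(d(U_i,U_j))_{i,j}$ and $(d'(U'_i,U'_j))_{i,j}$ have the same law. Gromov's reconstruction theorem \cite[Section $3\frac12.5$]{Gr} states that this law determines a metric measure space, up to a measure preserving isometry of supports. An isometry between subsets of real trees extends to the subtrees they span, and then to their completions. Hence $T$ and $T'$ are isomorphic. \qed

\subsection{Proof of Theorem \ref{theo:cv} and Corollary \ref{cor:csf}}

We recall from \cite{GPW} that Gromov--Prokhorov convergence is equivalent to convergence in law of the matrices $(d(U_i,U_j))_{i,j\le n}$ for every $n$, and that the Gromov--Prokhorov distance is complete.

In a \textbf{first step}, we check that the law of $\Lambda^T(\theta)$ is continuous in $T$, on the set of all measured trees. Let $r_1,\ldots,r_q\ge2$ be integers, and sample $q$ independent groups of points according to $\mu$, of sizes $r_1,\ldots,r_q$. Then
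\[
\E\Big[\prod_{j=1}^q\sum_i\Lambda_i^{r_j}\Big]=\E\big[e^{-\theta L}\big],
\]
where $L$ is the length of the union of the $q$ subtrees spanned by the groups. For a partition $\{A,B\}$ of the indices of the sample, the set of points which separate $A$ from $B$ has length
\[
\frac12\min_{i,i'\in A,\ j,j'\in B}\big(d(U_i,U_j)+d(U_{i'},U_{j'})-d(U_i,U_{i'})-d(U_j,U_{j'})\big)^+ .
\]
This is Buneman's formula for the distance between the subtrees spanned by $A$ and by $B$. The length $L$ is the sum of these quantities over the partitions which split at least one group. So $L$ is a continuous function of the distance matrix. The functions $s\mapsto\sum_is_i^r$, $r\ge2$, are continuous on $\cs^\downarrow$ and separate its points. We conclude by the Stone--Weierstrass theorem.

In a \textbf{second step}, we assume that $\Lambda^n=\Lambda^{T_n}(\theta)$ converges in law to $\Lambda=\Lambda^T(\theta)$, and we prove that $(T_n)$ is relatively compact. Let $K^n_\eta$ be the core of $T_n$. A cut in $K_\eta^n$ leaves mass at least $\eta$ on both of its sides, so
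\[
\P(\Lambda_1^n>1-\eta)\le e^{-\theta\lambda_n(K^n_\eta)}.
\]
The lower limit of the left hand side is at least $\P(\Lambda_1>1-\eta)$. This probability is positive, by (D) and Lemma \ref{lem:W}. Hence, for each $\eta$, the lengths $\lambda_n(K_\eta^n)$ are bounded in $n$.

Lost points lie in fragments of mass at most $\eta$, and the function $s\mapsto\sum_is_i\ind_{\{s_i>\eta\}}$ is lower semicontinuous. With \eqref{eq:EW}, this yields
\[
\limsup_{n\to\infty}\int\big(1-e^{-\theta d_n(y,K^n_\eta)}\big)\,\mu_n(dy)
\le1-\E\Big[\sum_i\Lambda_i\ind_{\{\Lambda_i>\eta\}}\Big].
\]
By Lemma \ref{lem:W}, the right hand side tends to $0$ with $\eta$. So for every $\varepsilon>0$ there is an $\eta$ such that, for large $n$, the tree $T_n$ is within Gromov--Prokhorov distance $\varepsilon$ of $K^n_\eta$ endowed with the projected measure. Trees of bounded total length, endowed with probability measures, form a totally bounded family. Therefore $(T_n)$ is totally bounded, hence relatively compact.

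The support of any limit point satisfies the four-point condition, since this condition on distance matrices is closed. It thus spans a real tree \cite[Chapter 3]{Ev}, and we obtain a measured tree $T'$. By the first step, $\Lambda^{T'}(\theta)$ is distributed as $\Lambda$. By Theorem \ref{theo:main}, $T'$ is isomorphic to $T$. This proves Theorem \ref{theo:cv}.

For Corollary \ref{cor:csf}, observe that $\Lambda^{t/u}(\theta)$ is the list of normalized cluster sizes obtained by keeping each edge of $t$ with probability $e^{-\theta/u}$. By \eqref{eq:csf}, the fragmentations of $t_n/u_n$ and $t_n'/u_n$ at time $\theta$ have the same law. It remains to apply Theorem \ref{theo:cv} in both directions. \qed

\section{The fragmentation at nodes}\label{sec:nodes}

In this section we prove Theorem \ref{theo:nodes}. Let $(T,d,\mu)$ be the L\'evy tree and let $o$ be its root. Its mass measure has full support and is carried by the leaves \cite{DLG2}, so $T$ is densely branching. The definitions of Section \ref{sec:not} extend in an obvious way to the total mass $\sigma$. We now write $\Lambda=(\Lambda_i)$ for the masses of the fragmentation at nodes at time $\theta$. We use two known results.

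\begin{itemize}
\item[(A)] (Abraham and Delmas \cite[Theorem 1.1]{AD1}.) Let $R$ be the sum of the sizes $\Delta_v$ of the removed branch points. As $\varepsilon\to0$, the ratio $\mathrm{Card}\{i;\ \Lambda_i>\varepsilon\}/\N[\sigma>\varepsilon]$ converges to $R$ in $L^2(\N[e^{-\sigma}\,\cdot\,])$. Moreover there is no loss of mass, that is, $\sum_i\Lambda_i=\sigma$ (see \cite{AD2}).
\item[(B)] (Duquesne and Le Gall \cite[Proposition 3.1.3]{DLG1}.) Under $\N[\int\mu(dy)\,\cdot\,]$, the height $h=d(o,y)$ is distributed according to $e^{-\alpha_0h}dh$. Given $h$, the pairs $(d(o,v),\Delta_v)$, for the branch points $v\in[o,y]$, form a Poisson measure on $[0,h]\times(0,\infty)$ with intensity $dt\,r\pi(dr)$.
\end{itemize}

In a \textbf{first step}, we use the small fragments to lower the intensity of the cuts. By (A), the convergence holds almost everywhere along a deterministic sequence of values of $\varepsilon$. So there is a measurable function $\mathsf R$ such that, for $\N$-a.e.\ excursion, $R=\mathsf R(\Lambda)<\infty$ almost surely.

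For $M\ge2\theta$, let $Q^M$ be the probability measure proportional to $e^{-M\mathsf R}Q$. It is determined by $Q$. Since $e^{-MR}$ is a product over the removed points, $Q^M$ is the law of the masses obtained by removing the branch points independently with probabilities $p_M(\Delta_v)$, where
\[
p_M=\frac{q_M}{1+q_M}\qquad\text{and}\qquad q_M(r)=(e^{\theta r}-1)e^{-Mr}.
\]
We have $\theta re^{-Mr}\le q_M(r)\le\theta re^{-Mr/2}\le\theta/M\le1$, and therefore
\begin{equation}\label{eq:pM}
\frac\theta2\,re^{-Mr}\le p_M(r)\le\theta re^{-Mr/2}\le\frac\theta M .
\end{equation}
Set $\gamma_M=\int rp_M(r)\,\pi(dr)$. As $\psi''(u)=\int r^2e^{-ur}\pi(dr)$, we get
\[
\frac\theta2\,\psi''(M)\le \gamma_M\le\theta\,\psi''(M/2).
\]
In particular $\gamma_M\to0$. By \eqref{eq:psi}, $\pi$ charges every neighbourhood of $0$, so $e^{-\delta M}=o(\gamma_M)$ for every $\delta>0$.

We also have $\limsup_{M\to\infty}M\psi''(M)=\infty$. Otherwise $\psi(u)=O(u\log u)$, which contradicts \eqref{eq:psi}. We can thus fix a deterministic sequence $M_n\to\infty$ such that, writing $\gamma_n=\gamma_{M_n}$,
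\begin{equation}\label{eq:sum}
\sum_n\frac1{M_n\gamma_n}<\infty .
\end{equation}

In a \textbf{second step}, we compare the new cuts with the length measure. Let
\[
\ell_n=\frac1{\gamma_n}\sum_vp_{M_n}(\Delta_v)\,\delta_v .
\]
In the setting of (B), for $t\le h$, the $\ell_n$-measure of the initial segment of $[o,y]$ of length $t$ has mean $t$. By \eqref{eq:pM}, its variance is
\[
\frac t{\gamma_n^2}\int rp_{M_n}(r)^2\,\pi(dr)\le\frac{t\theta}{M_n\gamma_n}.
\]
By \eqref{eq:sum}, it converges to $t$ almost surely, simultaneously for all rational $t\le h$ and for $t=h$. Hence, for $\N$-a.e.\ excursion and $\mu$-a.e.\ $y$, the restriction of $\ell_n$ to $[o,y]$ converges weakly to that of $\lambda$. We call such a point $y$ \emph{good}. Let $G$ be a set of full $\N$-measure on which all the almost everywhere statements made so far hold, and fix an excursion in $G$.

The set of $y$ such that $c\in[o,y]$ has mass at least $\sigma/2$, so it contains a good point. The same is true of $T_x$ for each leaf $x\ne c$ of a core $K=K_\eta$, since $\mu(T_x)\ge\eta$. So $K$ is covered by finitely many arcs $[o,y]$ with $y$ good, and $\ell_n$ converges weakly to $\lambda$ on $K$.

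Furthermore, when the cuts have probabilities $p_{M_n}(\Delta_v)$, a good point $y$ is lost with probability at most $\gamma_n\ell_n([o,y]\cup[o,c])$, which tends to $0$. Thus $W\to0$ in probability.

In a \textbf{third step}, we prove that for $k\ge1$ and $F$ continuous with compact support in $(0,\infty)^{k+1}$,
\begin{equation}\label{eq:nodes}
\lim_{n\to\infty}\frac1{\gamma_n^{k}}\int Q^{M_n}(d\Lambda)\sum_{i_0,\ldots,i_k\text{ distinct}}F(\Lambda_{i_0},\ldots,\Lambda_{i_k})=\rho_k(F).
\end{equation}
Choose $\eta\le\sigma/2$ such that $F$ vanishes when one of its arguments is at most $\eta$, and let $K=K_\eta$. The sum in \eqref{eq:nodes} is bounded by $\|F\|_\infty(\sigma/\eta)^{k+1}$, and it can be computed with (D).

Two events are negligible. By \eqref{eq:pM}, the probability that one of the finitely many vertices of $K$ is removed is $O(e^{-\delta M_n})$ for some $\delta>0$, which is $o(\gamma_n^k)$. The probability of more than $k$ cuts in $K$ is at most $(\gamma_n\ell_n(K))^{k+1}=o(\gamma_n^k)$. Outside these events, $j\le k$ cuts split $K$ into $j+1$ components, so the sum vanishes unless $j=k$.

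The probability that the cuts in $K$ are exactly $v_1,\ldots,v_k$ is $\prod_ip_{M_n}(\Delta_{v_i})$ times a factor which lies in $[1-\gamma_n\ell_n(K),1]$. The cuts outside $K$ are independent of those in $K$, and $W\to0$ in probability. By \eqref{eq:mucirc} and the uniform continuity of $F$, we may thus replace $\mu^\circ$ by $\mu_K$. The expression under the limit in \eqref{eq:nodes} is therefore
\[
\frac1{k!}\int_{K^k}g\,d\ell_n^{\otimes k}+o(1),
\qquad\text{with}\quad
g(x)=\sum_{(C_0,\ldots,C_k)}F\big(\mu_K(C_0),\ldots,\mu_K(C_k)\big).
\]
Here the sum runs over the numberings of the components of $K\setminus\{x_1,\ldots,x_k\}$, and we set $g(x)=0$ if two of the $x_i$ coincide or if one of them is a vertex of $K$. The function $g$ is bounded. It is continuous at every $x$ whose coordinates are distinct and are neither vertices of $K$ nor atoms of $\mu_K$, hence $\lambda^{\otimes k}$-a.e. The weak convergence of $\ell_n$ now gives \eqref{eq:nodes}.

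Finally, take two excursions of $G$ with the same law $Q$. They have the same duration $\sigma$ by (A), and the same measures $\rho_k$ by \eqref{eq:nodes}. The second and third steps of Section \ref{sec:proofmain} use only the equalities $\rho_k=\rho_k'$ and the fact that $T$ is densely branching. After dividing the masses by $\sigma$, they show that the two trees are isomorphic. \qed

\section{Appendix}\label{sec:appendix}

We recall why some hypothesis is needed in Theorem \ref{theo:main}. The combinatorial identity below is due to Billera, Thomas and van Willigenburg \cite{BTW}; see \cite{AWW} for its formulation in terms of weighted paths.

Consider two paths with four edges of length one, whose five vertices have the successive weights
\[
(1,2,1,3,2)\qquad\text{and}\qquad(1,3,2,1,2).
\]
Removing $j$ edges in all possible ways gives the same list of partitions of $9$ for both paths:
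\[
\begin{array}{c|l}
j&\text{weights of the pieces}\\ \hline
0&9\\
1&81,\ 72,\ 63,\ 54\\
2&621,\ 621,\ 531,\ 531,\ 432,\ 432\\
3&5211,\ 4221,\ 3321,\ 3321\\
4&32211
\end{array}
\]
Dividing the weights by $9$, we obtain two measured trees which are not isomorphic, and whose fragmentations have the same law at each fixed time.

The atoms play no role in this example. Fix a nontrivial rooted densely branching tree of mass $1/9$, whose mass measure is diffuse and carried by the leaves. At each vertex of weight $w$, replace the atom by $w$ copies of this tree, glued at their roots. The nine copies are cut independently and in the same way. So the law of the fragments, given the cuts on the path, depends only on the corresponding partition of $9$. The two fragmentations still have the same law, although the two trees are densely branching everywhere except on four arcs.

\end{document}
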